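\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\begin{document}

\title{Lorentz-violating gaugeon formalism for tensor theories of any rank\\ with all gauge parameters shifted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a BRST symmetric gaugeon formalism for the Abelian antisymmetric tensor field of any rank $p$, both in very special relativity (VSR) and in the Lorentz invariant case. The covariant gauges of this theory carry $\lfloor (p+1)^2/4\rfloor$ parameters, and our $q$-number gauge transformations shift all of them independently. Earlier constructions stop at $p=2$ and shift only one of its two parameters. A single action contains the Type I and Type II theories. We solve the free theory in operator form and prove that one Fock space contains, as subquotients, the standard Fock spaces of all these gauges. The physical space is positive definite and describes $\binom{D-2}{p}$ polarizations of the VSR mass in $D$ dimensions. We also extend the form-invariant action to other free gauge theories of bosonic fields, at any stage of reducibility.
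\end{abstract}
\maketitle

\section{Overview and motivations}

Very special relativity (VSR), proposed by Cohen and Glashow \cite{cg}, keeps the translations and only those Lorentz transformations which preserve a null direction. In four dimensions the latter form the group $SIM(2)$. This smaller symmetry allows a gauge field to have a mass without gaining polarizations. The photon keeps two of them \cite{cll} and the Kalb-Ramond field keeps one \cite{mo}. The BRST quantization of higher forms in VSR is given in Refs. \cite{u15,usg17}, and a duality of the $B\wedge F$ model has been examined recently \cite{bm}.

The gaugeon formalism addresses a different problem. In the standard operator formalism each value of a gauge parameter has its own state space, and no transformation of the fields leads from one value to another. Yokoyama \cite{yo} added a dipole field, the gaugeon, to electrodynamics and obtained a $q$-number gauge transformation which shifts a parameter $a$. The usual gauge parameter is $\alpha=\pm a^2$ in the Type I theory and $\alpha=a$ in the Type II theory \cite{yk}. The BRST symmetric versions are due to Izawa \cite{iz} and to Koseki, Sato and Endo \cite{kse}, with extensions in Refs. \cite{endo,sem}. There are also versions for Yang-Mills \cite{ym}, spin-3/2 \cite{ek} and gravitational \cite{grav} fields.

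Reducible theories are harder, because their ghosts need gauge fixing and bring further gauge parameters. Gaugeon actions for the 2-form were proposed in Refs. \cite{up,dw}. Aochi, Endo and Miura \cite{aem} observed that the vector gaugeon of those actions is itself a gauge field, and they quantized it. Upadhyay, Shah and Ganai \cite{usg} carried this theory over to VSR. These last two papers are the closest to ours. In all four, the parameter $\alpha_1$ of the 2-form is shifted while the parameter $\alpha_2$ of its ghosts stays fixed. An extension to general reducible theories is anticipated in Ref. \cite{dw} without a construction. We know of no gaugeon formalism which shifts $\alpha_2$, and of none for rank above two.

In this paper we remove both restrictions. For every rank $p\geq1$, dimension $D\geq p+2$ and VSR mass $m\geq0$, we establish the following results.
\begin{enumerate}
\item[(i)] The action (\ref{action}) is form-invariant under the finite $q$-number gauge transformation (\ref{qnum}). This transformation commutes with the BRST transformation and shifts all $\lfloor (p+1)^2/4\rfloor$ gauge parameters independently. The parameters may also be matrix valued and momentum dependent.
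\item[(ii)] The original fields, including all ghosts, have exactly the Green functions of the standard formalism in the corresponding gauge. Both (i) and (ii) survive gauge invariant interactions.
\item[(iii)] In the free theory, the fields of all these gauges act on one Fock space, and each standard Fock space is a subquotient of it. The BRST cohomology is the positive definite Fock space of $\binom{D-2}{p}$ polarizations of mass $m$.
\end{enumerate}
The case $m=0$ is the ordinary Lorentz invariant theory, for which (i) is also new. We further show that the form invariance and the equality of Green functions extend to other free gauge theories of bosonic fields.

Two changes make this possible. We introduce one gaugeon for every Nakanishi-Lautrup field, including those of nonzero ghost number. We also expand about the Feynman gauge, where the variation of the action can be cancelled by gaugeons that have no gauge symmetry of their own.

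The paper is arranged as follows. Sec. \ref{s2} puts the standard $p$-form action in a compact notation. Secs. \ref{s3} and \ref{s4} introduce the dipole fields and their ghosts, and derive the identity on which the construction rests. We prove (i) and (ii) in Sec. \ref{s5}, and (iii) in Sec. \ref{s6}. Sec. \ref{s7} treats other free theories, and Sec. \ref{s8} concludes.

\section{BRST quantization of Abelian rank-$p$ tensor theory in VSR}\label{s2}

We use the signature $(-,+,\dots,+)$ and a fixed null vector $n_\mu$. The wiggle derivatives
\begin{equation}
\tilde\partial_\mu=\partial_\mu-\frac12\frac{m^2}{n\cdot\partial}\,n_\mu
\end{equation}
commute with each other, change sign under partial integration, and obey $n\cdot\tilde\partial=n\cdot\partial$ and $\tilde\partial^2=\Box-m^2$. We work at momenta with $n\cdot k\neq0$. On differential forms we define
\begin{equation}
d=dx^\mu\wedge\tilde\partial_\mu,\qquad d^*=-\iota^\mu\tilde\partial_\mu,\qquad
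\langle u,v\rangle=\frac1{q!}\int d^Dx\,u_{\mu_1\dots\mu_q}v^{\mu_1\dots\mu_q},
\end{equation}
where $\iota^\mu$ contracts the first index. The operators $d$ and $d^*$ are nilpotent and are transposes of each other. Their sum satisfies
\begin{equation}
\cD=d+d^*,\qquad \cD^2=\Delta\equiv-\Box+m^2 .
\end{equation}
The classical action of the $p$-form $A$ is $S_0=-\frac12\langle dA,dA\rangle$. It has the reducible gauge symmetry $A\to A+d\Lambda$. The ghosts needed to quantize it are well known \cite{town,kim,sieg,hko,bv}, and in this section we only arrange them conveniently.

By a \emph{multiplet} we mean a finite family $u=(u_{j,g})$, where $u_{j,g}$ is a $(p-j)$-form of ghost number $g$. Its components are commuting for even $g$ and anticommuting for odd $g$. A BRST operator $s$ is an odd derivation of ghost number one which commutes with $d$ and $d^*$. On multiplets we write
\begin{equation}
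(\cD u)_{j,g}=du_{j+1,g}+d^*u_{j-1,g},\qquad (su)_{j,g+1}=s\,u_{j,g}.
\end{equation}
All Grassmann signs will be carried by
\begin{equation}
\kappa_g=(-1)^{g(g+1)/2},\qquad \kappa_{-g}=(-1)^g\kappa_g,\qquad \kappa_{g+1}=-(-1)^g\kappa_g. \label{kappa}
\end{equation}
We define two pairings, of ghost numbers $0$ and $-1$:
\begin{equation}
(u,v)=\sum_{j,g}\kappa_g\langle u_{j,-g},v_{j,g}\rangle,\qquad
(u|v)=\sum_{j,g}\kappa_g\langle u_{j,-g-1},v_{j,g}\rangle .
\end{equation}
The relations (\ref{kappa}) give
\begin{equation}
(u,v)=(v,u),\qquad (\cD u,v)=(u,\cD v),\qquad s(u|v)=(su,v)+(u,sv). \label{rules}
\end{equation}

We need the sets of labels
\begin{align}
I&=\{(j,g):\ 0\le j\le p,\ \ g=-j,-j+2,\dots,j\},\nonumber\\
J&=\{(j,g):\ 1\le j\le p,\ \ g=-j+1,-j+3,\dots,j-1\},\\
J_\pm&=\{(j,g\pm1):\ (j,g)\in J\}\subset I.\nonumber
\end{align}
A multiplet is of type $I$, $J$ or $J_\pm$ if it vanishes outside that set. Let $P$ be the projection on the labels in $J$. The operator $\cD$ maps type $J$ to type $I$. For $u$ of type $I$ we split
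\begin{equation}
\cD u=P\cD u+Fu,\qquad (Fu)_{|g|-1,g}=du_{|g|,g},
\end{equation}
where the other components of $Fu$ vanish. The multiplet $Fu$ is orthogonal to every multiplet of type $J$. We write $F_+u$ for its part with $g>0$. For $y$ of type $J$ and $z$ of type $J_+$ we have
\begin{equation}
P\cD\cD y=\Delta y,\qquad F\cD y=0,\qquad Fz=F_+z. \label{facts}
\end{equation}
The first two relations hold because $\cD^2y=\Delta y$ is of type $J$. The third holds because $J_+$ contains no label $(j,-j)$.

The fields of the standard formalism form a multiplet $\varphi$ of type $I$ and a multiplet $\pi$ of type $J$. Here $\varphi_{0,0}=A$, and the $\varphi_{j,j}$ with $j\geq1$ are the ghost and the ghosts of ghosts. The components of $\varphi$ in $J_-$ are the antighosts and extra ghosts, while $\pi$ contains the Nakanishi-Lautrup fields. The BRST transformation is
\begin{equation}
s\varphi=\pi+F_+\varphi,\qquad s\pi=0. \label{brst}
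\end{equation}
In components, $s\varphi_{j,j}=d\varphi_{j+1,j+1}$, and $s\varphi_{j,g}=\pi_{j,g+1}$ for $g<j$. Hence $s^2=0$ off shell.

By a \emph{parameter} we mean a real operator $\alpha$ on multiplets of type $J$ which preserves ghost number, is symmetric for $(\ ,\ )$, and has entries polynomial in $\partial_\mu$ and $n_\mu/n\cdot\partial$. It is set to zero on labels outside $J$. The main case is the numerical one,
\begin{equation}
(\alpha\pi)_{j,g}=\alpha_{j,g}\pi_{j,g},\qquad \alpha_{j,g}=\alpha_{j,-g}\in\mathbb R,
\end{equation}
in which the number of independent constants is
\begin{equation}
\sum_{j=1}^p\lceil j/2\rceil=\lfloor (p+1)^2/4\rfloor .
\end{equation}

Using (\ref{rules}) and (\ref{brst}), the gauge-fixed action becomes
\begin{align}
S_{\rm FP}(\alpha)&=S_0+s\left[-\tfrac12(\varphi|\cD\varphi)+\tfrac12(\varphi|\alpha\pi)\right]\nonumber\\
&=-\tfrac12(F\varphi,F\varphi)-(\pi,\cD\varphi)+\tfrac12(\pi,\alpha\pi). \label{fp}
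\end{align}
The Landau gauge is $\alpha=0$ and the Feynman gauge is $\alpha=1$. Since $(\varphi,\Delta\varphi)=(F\varphi,F\varphi)+(P\cD\varphi,P\cD\varphi)$, the Feynman gauge action is
\begin{equation}
S_{\rm F}\equiv S_{\rm FP}(1)=-\tfrac12(\varphi,\Delta\varphi)+\tfrac12(b,b),\qquad b=\pi-P\cD\varphi. \label{feyn}
\end{equation}

For $p=2$, the components $\varphi_{0,0},\varphi_{1,1},\varphi_{1,-1},\varphi_{2,2},\varphi_{2,0},\varphi_{2,-2}$ are the fields $B_{\mu\nu},\rho_\mu,\bar\rho_\mu,\phi,\eta,\bar\phi$ of Ref. \cite{usg}, up to signs and factors of $i$. The two parameters of that paper are $\alpha_1=\alpha_{1,0}$ and $\alpha_2=\alpha_{2,\pm1}$.

\section{A classical dipole multiplet in VSR}\label{s3}

The field equations of (\ref{fp}) are
\begin{equation}
P\cD\varphi=\alpha\pi,\qquad \Delta\varphi+\cD b=0.
\end{equation}
The first collects the gauge conditions of all levels. Applying $P\cD$ to the second gives $\Delta\pi=0$.

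Consider the shift $\varphi\to\varphi+\cD y$ with $y$ of type $J$. By (\ref{facts}), it leaves $F\varphi$ unchanged and adds $\Delta y$ to $P\cD\varphi$. It imitates a change of $\alpha$ if $\Delta y$ is linear in $\pi$, and in that case $\Delta^2y=0$. This suggests a dipole field for each component of $\pi$. We therefore take two multiplets $Y$ and $Y_*$ of type $J$, with an action of Froissart's form \cite{fr},
\begin{equation}
S_{\rm D}=-(Y_*,\Delta Y)+\tfrac12(Y_*,\varepsilon Y_*), \label{dip}
\end{equation}
where $\varepsilon$ is a parameter. The equations of motion are
\begin{equation}
\Delta Y=\varepsilon Y_*,\qquad \Delta Y_*=0,
\end{equation}
so that $(\Box-m^2)^2Y=0$.

The kinetic operator in (\ref{dip}) is $\Delta$, whereas Refs. \cite{aem,usg} start from $d^*d$. Our dipole action therefore has no gauge symmetry, and needs no gauge fixing at any rank.

\section{BRST quantization of dipole multiplet in VSR}\label{s4}

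As in electrodynamics \cite{iz,kse}, we complete the dipole fields to BRST quartets. We add $K$ of type $J_+$ and $K_*$ of type $J_-$, with
\begin{equation}
sY=K,\qquad sK=0,\qquad sK_*=Y_*,\qquad sY_*=0. \label{brstg}
\end{equation}
The kinetic term of this sector is
\begin{equation}
S_{\rm G}=-s(K_*|\Delta Y)=-(Y_*,\Delta Y)-(K_*,\Delta K). \label{sg}
\end{equation}

The shift of Sec. \ref{s3} must be completed too. Let $y$ be of type $J$ and put $z=sy$. We consider
\begin{equation}
\varphi\to\varphi+\xi,\qquad \pi\to\pi+P\cD z,\qquad \xi=\cD y+z. \label{shift}
\end{equation}
Equation (\ref{facts}) gives
\begin{equation}
s\xi=\cD z=P\cD z+F_+\xi,\qquad s(P\cD z)=0. \label{cov}
\end{equation}
Thus the shifted fields again obey (\ref{brst}).

Under (\ref{shift}), the multiplet $b$ changes by $P\cD z-P\cD\xi=-\Delta y$. The exact change of the action (\ref{feyn}) is therefore
\begin{equation}
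-(\varphi+\tfrac12\xi,\Delta\xi)-(b-\tfrac12\Delta y,\Delta y).
\end{equation}
In the first term we insert $\Delta\xi=\Delta z+\cD\Delta y$ and move $\cD$ to the left. That term becomes
\begin{equation}
-(\varphi+\tfrac12\xi,\Delta z)-(P\cD\varphi+\tfrac12\Delta y+\tfrac12\cD z,\Delta y).
\end{equation}
The terms $(\Delta y,\Delta y)$ now cancel, and $b+P\cD\varphi=\pi$. We obtain
\begin{align}
S_{\rm F}[\varphi+\xi,\pi+P\cD z]-S_{\rm F}[\varphi,\pi]
&=-(\varphi+\tfrac12\xi,\Delta z)-(\pi+\tfrac12\cD z,\Delta y)\nonumber\\
&=-s(\varphi+\tfrac12\xi\,|\,\Delta y). \label{key}
\end{align}
The last step uses (\ref{rules}), (\ref{brst}) and (\ref{cov}). This is the central identity of the paper. Its right side has the same form as $S_{\rm G}$, so it can be cancelled by a shift of $K_*$ which involves no inverse of $\Delta$.

\section{Gaugeon formalism of $p$-form theory in VSR}\label{s5}

Let $a$ be a parameter. We denote by $a_\pm$ the same operator acting on the labels $J_\pm$ through the relabelling $(j,g)\to(j,g\pm1)$, and acting as zero on all other labels. In the numerical case, $(a_\pm u)_{j,g}=a_{j,g\mp1}u_{j,g}$. For $u$ of type $I$ and $v$ of type $J$, the definitions give
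\begin{equation}
s(av)=a_+sv,\qquad s(a_-u)=a\,su,\qquad (a_-u|v)=(u|av). \label{apm}
\end{equation}

We write $X=(\varphi,\pi,Y,K,Y_*,K_*)$ for the set of all fields, and put
\begin{equation}
\xi_a=\cD aY+a_+K .
\end{equation}
A linear map $X'=T_aX$ is defined by $Y'=Y$, $K'=K$ and
\begin{align}
\varphi'&=\varphi-\xi_a, & \pi'&=\pi-P\cD a_+K,\nonumber\\
K_*'&=K_*+a_-(\varphi-\tfrac12\xi_a), & Y_*'&=Y_*+a(\pi-\tfrac12\cD a_+K). \label{T}
\end{align}
This map has three properties. First, it is triangular in the order $(Y,K)$, $(\varphi,\pi)$, $(Y_*,K_*)$. It therefore has unit Jacobian, and its inverse follows by substitution. Second, it commutes with $s$, by (\ref{cov}) and (\ref{apm}). Third, it leaves $S_{\rm F}+S_{\rm G}$ invariant. Indeed, (\ref{key}) with $y=-aY$, together with (\ref{sg}), shows that this sum changes by
\begin{equation}
s\big(\varphi-\tfrac12\xi_a\,\big|\,\Delta aY\big)-s\big(a_-(\varphi-\tfrac12\xi_a)\,\big|\,\Delta Y\big)=0. \label{inv}
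\end{equation}

We now fix three parameters $\beta,\gamma,\varepsilon$ and define the gaugeon action
\begin{align}
S(a)&=S_{\rm F}+S_{\rm G}+V(\pi',Y_*'),\nonumber\\
V(\pi',Y_*')&=\tfrac12\big(\pi',(\beta-1)\pi'\big)+(Y_*',\gamma\pi')+\tfrac12(Y_*',\varepsilon Y_*'), \label{action}
\end{align}
where $\pi'$ and $Y_*'$ are the combinations in (\ref{T}). It is BRST invariant because $s\pi'=sY_*'=0$.

By (\ref{inv}), we have $S(a)[X]=S(0)[T_aX]$. For any parameter $\tau$, the fields $\hat X=T_{a+\tau}^{-1}T_aX$ consequently satisfy
\begin{equation}
S(a+\tau)[\hat X]=S(a)[X]. \label{form}
\end{equation}
Solving $T_{a+\tau}\hat X=T_aX$, we find the $q$-number gauge transformation
\begin{align}
\hat\varphi&=\varphi+\cD\tau Y+\tau_+K,\qquad \hat\pi=\pi+P\cD\tau_+K,\qquad \hat Y=Y,\qquad \hat K=K,\nonumber\\
\hat K_*&=K_*-\tau_-(\varphi+\tfrac12\xi_\tau)+\tfrac12(\tau_-\xi_a-a_-\xi_\tau),\label{qnum}\\
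\hat Y_*&=Y_*-\tau(\pi+\tfrac12\cD\tau_+K)+\tfrac12(\tau\cD a_+-a\cD\tau_+)K.\nonumber
\end{align}
\emph{The action (\ref{action}) is thus form-invariant under (\ref{qnum}), with $\hat a=a+\tau$ for an arbitrary finite parameter $\tau$, and (\ref{qnum}) commutes with $s$.} This is result (i).

By construction, a shift by $\tau$ followed by a shift by $\sigma$ is the shift by $\tau+\sigma$. The last terms of $\hat K_*$ and $\hat Y_*$ depend on the starting point $a$. They vanish when $\tau$ is proportional to $a$, which is why one-parameter theories do not contain them. If $K_*'$ and $Y_*'$ are used as the independent fields, they are invariant and the transformation does not depend on $a$ at all.

Next we identify the gauge described by $S(a)$. At $Y_*=K=0$ we have $\pi'=\pi$ and $Y_*'=a\pi$, and therefore
\begin{equation}
S(a)\big|_{Y_*=K=0}=S_{\rm FP}(\alpha(a)),\qquad \alpha(a)=\beta+a\gamma+\gamma a+a\varepsilon a. \label{alpha}
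\end{equation}
The fields $Y$ and $K_*$ occur only in $S_{\rm G}$, and they occur linearly. Integration over them imposes $Y_*=K=0$ and produces only field independent determinants. Hence
\begin{equation}
\int[dY\,dK_*\,dY_*\,dK]\;e^{iS(a)}={\rm const}\cdot e^{iS_{\rm FP}(\alpha(a))}. \label{green}
\end{equation}
\emph{All Green functions of $\varphi$ and $\pi$ are those of the standard formalism in the gauge $\alpha(a)$.}

Since $K$ has no component with label $(0,0)$, the $p$-form undergoes a pure gauge transformation,
\begin{equation}
\hat A=A+d(\tau Y)_{1,0}.
\end{equation}
We may therefore add any term $S_{\rm int}[A,\psi]$ which is invariant under $A\to A+d\Lambda$ at fixed matter fields $\psi$. Examples are a functional of $dA$ and $\psi$, or a coupling to an external current annihilated by $d^*$. Equations (\ref{form}) and (\ref{green}) hold with this term added on both sides. This completes result (ii).

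Let $s_{\rm G}$ act as in (\ref{brstg}) and annihilate $\varphi$ and $\pi$, and put $s_{\rm FP}=s-s_{\rm G}$. By (\ref{alpha}), the difference $S(a)-S_{\rm FP}(\alpha(a))$ consists of $S_{\rm G}$ and of terms $(Y_*,w)$ and $(K,w)$, with $w$ linear in $\pi,Y_*,K$. These terms equal $s_{\rm G}(K_*|w)$ and $s_{\rm G}(Y|w)$. The whole difference is thus $s_{\rm G}$-exact, so $s_{\rm G}$ and $s_{\rm FP}$ are separately symmetries of $S(a)$.

The two traditional theories are special cases of (\ref{action}):
\begin{align}
\text{Type I:}&\quad \beta=\gamma=0,\quad \varepsilon_{j,g}=\pm1, & \alpha_{j,g}&=\varepsilon_{j,g}\,a_{j,g}^2,\nonumber\\
\text{Type II:}&\quad \beta=\varepsilon=0,\quad \gamma=\tfrac12, & \alpha&=a.
\end{align}
The Type I action at $a=0$ is the Landau gauge action plus the decoupled dipole theory (\ref{dip}) and its ghosts. In the Type II theory any two gauges of the family (\ref{fp}) are connected by (\ref{qnum}).

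For numerical parameters, the action and the transformation respect the translations and the Lorentz transformations preserving the direction of $n$. If moreover $m=0$, both are local and Lorentz covariant, and the action has at most two derivatives. In that case (\ref{form}) also holds on any curved background, with $\Delta$ the Hodge Laplacian, since its proof uses only the nilpotency and mutual transposition of $d$ and $d^*$.

For $p=1$ we have $\pi'=\pi$ and $Y_*'=Y_*+a\pi$, and we recover the actions of Refs. \cite{iz,kse,up}. For $p=2$, write $\tau_1=\tau_{1,0}$ and $\tau_2=\tau_{2,\pm1}$. The standard fields then transform as
\begin{align}
\hat A&=A+\tau_1dY_{1,0}, & \hat\eta&=\eta+\tau_1d^*Y_{1,0}+\tau_2K_{2,0},\nonumber\\
\hat\rho&=\rho+\tau_1K_{1,1}+\tau_2dY_{2,1}, & \hat{\bar\rho}&=\bar\rho+\tau_2dY_{2,-1},\nonumber\\
\hat\phi&=\phi+\tau_2K_{2,2}, & \hat{\bar\phi}&=\bar\phi,\nonumber\\
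\hat\pi_{1,0}&=\pi_{1,0}+\tau_2dK_{2,0}, & \hat\pi_{2,1}&=\pi_{2,1}+\tau_1d^*K_{1,1},
\end{align}
with $\pi_{2,-1}$ unchanged. Up to conventions, the $\tau_1$ terms are those of Refs. \cite{aem,usg} at $\alpha_2=1$, after the auxiliary scalars of their gaugeon sector are eliminated. The $\tau_2$ terms are new. They change $\alpha_2$ by means of the anticommuting scalar gaugeons $Y_{2,\pm1}$.

\section{Gauge structure of Fock space in VSR}\label{s6}

We now quantize the free theory (\ref{action}). Fields are smeared with functions whose Fourier transforms are smooth and have compact support in $n\cdot k\ne0$. For $m>0$ this region contains the whole mass shell. For $m=0$ it omits only the momenta proportional to $n$. By a Fock space we mean the span of states with finitely many such wave packets.

We group the fields into two triples,
\begin{equation}
\Xi=(\varphi,Y,K_*),\qquad Z=(\pi,Y_*,K),
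\end{equation}
and pair triples entry by entry. The last term of (\ref{action}) depends only on $Z$. It equals $\frac12(Z,MZ)$ for a symmetric, translation invariant operator $M$ which depends on $a$. We write $MZ=(U_1,U_2,U_3)$, with entries of types $J,J,J_-$. By (\ref{alpha}), the $\pi\pi$ block of $M$ is $\alpha(a)-1$.

After adding sources $(\cJ_\Xi,\Xi)+(\cJ_Z,Z)$, the field equations are
\begin{align}
\Delta\varphi+\cD b&=\cJ_\varphi, & \Delta Y_*&=\cJ_Y, & \Delta K&=\cJ_{K_*},\nonumber\\
-b&=U_1+\cJ_\pi, & \Delta Y&=U_2+\cJ_{Y_*}, & \Delta K_*&=U_3+\cJ_K. \label{eom}
\end{align}
Applying $P\cD$ to the first gives $\Delta\pi=P\cD\cJ_\varphi$. Put $\cB={\rm diag}(\cD,1,1)$, with transpose $\cB^T={\rm diag}(P\cD,1,1)$, and $\Pi={\rm diag}(1,0,0)$. Then
\begin{equation}
\Delta Z=\cB^T\cJ_\Xi,\qquad \Delta\Xi=\Pi\cJ_\Xi+\cB(MZ+\cJ_Z). \label{prop}
\end{equation}
These equations give the inverse of the kinetic operator, which has at most double poles.

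As usual, the Wightman functions are the positive frequency discontinuities of this inverse. They are obtained by replacing $\Delta^{-1}$ and $\Delta^{-2}$ with the kernels
\begin{align}
W(x,y)&=\int\frac{d^Dk}{(2\pi)^{D-1}}\,\theta(k^0)\,\delta(k^2+m^2)\,e^{ik(x-y)},\nonumber\\
W_2(x,y)&=-\int\frac{d^Dk}{(2\pi)^{D-1}}\,\theta(k^0)\,\delta'(k^2+m^2)\,e^{ik(x-y)},
\end{align}
which obey $\Delta W=0$ and $\Delta W_2=W$. We display only the ghost number and write $\langle0|u_g(x)v_{-g}(y)|0\rangle=\kappa_gG_{uv}(x,y)$. Then (\ref{prop}) gives
\begin{equation}
G_{ZZ}=0,\qquad G_{\Xi Z}=\cB W,\qquad G_{Z\Xi}=W\cB^T,\qquad G_{\Xi\Xi}=\Pi W+\cB MW_2\cB^T. \label{wight}
\end{equation}
Higher functions follow from Wick's theorem. The hermiticity assignment is $u_g^\dagger=\kappa_{-g}u_g$ for every field, which makes the action hermitian.

For $M=0$, the functions (\ref{wight}) are those of ordinary Klein-Gordon fields $\varphi^0,Y^0,K_*^0,Y_*,K$, with $\pi=P\cD\varphi^0$. Let $\mathcal V$ be their Fock space. Its inner product is indefinite but nondegenerate, since it pairs $\varphi^0$ with itself, $Y^0$ with $Y_*$, and $K_*^0$ with $K$.

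For general $M$ we use a light-front version of the operator by which Lautrup and Nakanishi treat dipole fields \cite{lau,nak}:
\begin{equation}
E=-\frac{n\cdot x}{2\,n\cdot\partial},\qquad E_M=\tfrac12(EM+ME).
\end{equation}
The two factors of $E$ commute because $n^2=0$, and $E$ preserves our test functions. From $[\Delta,n\cdot x]=-2n\cdot\partial$ we get $\Delta Ef=f$ whenever $\Delta f=0$. Moreover,
\begin{equation}
(EW+WE^T)(x,y)=-\frac{n\cdot(x-y)}{2\,n\cdot\partial_x}\,W(x,y)=W_2(x,y).
\end{equation}
The last step is a partial integration in $k$, using $n\cdot\partial_k\,\delta(k^2+m^2)=2(n\cdot k)\,\delta'(k^2+m^2)$. Since $M$ commutes with $W$ and $W_2$, it follows that
\begin{equation}
E_MW+WE_M^T=MW_2. \label{EW}
\end{equation}

With $\Xi^0=(\varphi^0,Y^0,K_*^0)$, we define on $\mathcal V$ the fields
\begin{equation}
\Xi=\Xi^0+\cB E_MZ,\qquad Z=(P\cD\varphi^0,Y_*,K). \label{sol}
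\end{equation}
They satisfy $\Delta Z=0$ and $\Delta\Xi=\cB MZ$, and (\ref{facts}) gives $b=-U_1$. So they solve (\ref{eom}) without sources. By (\ref{EW}), they have exactly the two-point functions (\ref{wight}). Equation (\ref{sol}) can be solved for $\Xi^0$, so these fields generate all of $\mathcal V$ from the vacuum. Thus (\ref{sol}) is the operator solution of $S(a)$.

Because $S(a)[X]=S(0)[T_aX]$, the fields $T_aX$ have the propagators of $S(0)$, and hence its Wightman functions. Two nondegenerate spaces generated from a vacuum by fields with equal Wightman functions are isometric. We may therefore identify the spaces built for different $a$. \emph{The fields of all gauges then act on the single space $\mathcal V$, and (\ref{qnum}) holds there as an operator relation.}

We turn to the BRST charges. Both $s_{\rm FP}$ and $s_{\rm G}$ annihilate $Z$, and $F\varphi=F\varphi^0$ by (\ref{facts}). Their only nonzero actions on the Klein-Gordon fields are therefore
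\begin{equation}
s_{\rm FP}\varphi^0_{j,g}=d\varphi^0_{j+1,g+1}+d^*\varphi^0_{j-1,g+1}\quad\big((j,g)\in I\big),\qquad
s_{\rm G}Y^0=K,\qquad s_{\rm G}K_*^0=Y_*. \label{s0}
\end{equation}
For either derivation, the two terms of $\langle0|s(u_gv_{-g-1})|0\rangle$ contain the same kernel, with coefficients $\kappa_{g+1}$ and $(-1)^g\kappa_g$. They cancel by (\ref{kappa}). The same relations give $(su_g)^\dagger=(-1)^gs(u_g^\dagger)$. Hence the rule $Q\,O|0\rangle=-i(sO)|0\rangle$, for polynomials $O$ in the fields, defines hermitian nilpotent charges $Q_{\rm FP}^{(a)}$ and $Q_{\rm G}^{(a)}$. Their sum
\begin{equation}
Q_{\rm B}=Q_{\rm FP}^{(a)}+Q_{\rm G}^{(a)}
\end{equation}
is independent of $a$, because (\ref{qnum}) commutes with $s$.

We compute the cohomologies by the quartet argument of Kugo and Ojima \cite{ko}. Suppose that $h$ is an odd derivation on the creation operators and that $N=\{s,h\}$ is diagonalizable. Since $N$ commutes with $s$, every closed state is a sum of closed eigenvectors of $N$. A closed eigenvector $v$ with eigenvalue $\lambda\ne0$ equals $s(hv)/\lambda$. Only the kernel of $N$ can therefore contribute.

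For $s_{\rm G}$ we take $h_{\rm G}K=Y^0$ and $h_{\rm G}Y_*=K_*^0$, with $h_{\rm G}$ zero on the other Klein-Gordon fields. Then $\{s_{\rm G},h_{\rm G}\}$ counts the quanta of $Y^0,K,K_*^0,Y_*$. Consequently the quotient
\begin{equation}
\ker Q_{\rm G}^{(a)}\big/\,{\rm Im}\,Q_{\rm G}^{(a)} \label{quot}
\end{equation}
is isometric to the Fock space of $\varphi^0$. The fields $\varphi$ and $\pi$ act on it, since $s_{\rm G}$ annihilates them. The fields $Y_*$ and $K$ act on it as zero, since they are $s_{\rm G}$-exact. On the quotient, (\ref{sol}) thus reduces to
\begin{equation}
\varphi=\varphi^0+\cD E_{\alpha(a)-1}\pi,\qquad \pi=P\cD\varphi^0.
\end{equation}
The calculation above, with the gaugeon fields omitted, shows that this is the operator solution of $S_{\rm FP}(\alpha(a))$. \emph{The subquotient (\ref{quot}) of $\mathcal V$ is the Fock space of the standard formalism in the gauge $\alpha(a)$, with its field operators and its BRST charge.}

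It remains to find the cohomology of $Q_{\rm B}$. Here we use the null vector, in the manner of the light-cone proof of the no-ghost theorem for strings \cite{kato}. Put
\begin{equation}
e=\frac{n_\mu\iota^\mu}{n\cdot\partial},\qquad e^*=-\frac{n_\mu dx^\mu\wedge}{n\cdot\partial}.
\end{equation}
On solutions of $\Delta f=0$, the only nonzero anticommutators among $d,d^*,e,e^*$ are
\begin{equation}
\{d,e\}=\{d^*,e^*\}=1. \label{cliff}
\end{equation}
We relabel $\varphi^0_{j,g}$ as $f_{r,t}$, with $r=(j+g)/2$ and $t=(j-g)/2$. We set $f_{r,t}=0$ if $r<0$, $t<0$ or $r+t>p$. For $r,t\geq0$, the transformation (\ref{s0}) and our choice of $h$ read
\begin{equation}
s_{\rm FP}f_{r,t}=df_{r+1,t}+d^*f_{r,t-1},\qquad h_{\rm FP}f_{r,t}=ef_{r-1,t}+e^*f_{r,t+1}.
\end{equation}
These formulas are consistent at $r+t=p+1$, because $d^*$ and $e$ annihilate 0-forms. We let $h_{\rm FP}$ vanish on the gaugeon sector. In the anticommutator, the terms with $f_{r+1,t+1}$ and $f_{r-1,t-1}$ cancel, since $\{d,e^*\}=\{d^*,e\}=0$. The remaining terms give
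\begin{equation}
\{s_{\rm FP},h_{\rm FP}\}f_{r,t}=\left(2-\delta_{r0}\,ed-\delta_{t0}\,d^*e^*\right)f_{r,t}. \label{number}
\end{equation}

By (\ref{cliff}), $ed$ and $d^*e^*$ are commuting projectors on $\ker e$ and $\ker d^*$. The operator (\ref{number}) is therefore diagonalizable, with eigenvalues in $\{0,1,2\}$. The eigenvalue zero occurs only at $r=t=0$, for the field
\begin{equation}
A_\perp=\Pi_\perp f_{0,0}=d^*e^*e\,dA,\qquad \Pi_\perp=d^*e^*\,ed.
\end{equation}
At an on-shell momentum $k$, we have $\tilde\partial_\mu=i\tilde k_\mu$ with
\begin{equation}
\tilde k_\mu=k_\mu+\frac{m^2n_\mu}{2\,n\cdot k},\qquad \tilde k^2=0,\qquad n\cdot\tilde k\neq0 .
\end{equation}
The projector $\Pi_\perp$ is symmetric, and its image consists of the forms whose contractions with $n$ and $\tilde k$ vanish. The space orthogonal to these two null vectors is Euclidean and has dimension $D-2$. Hence $A_\perp$ has $\binom{D-2}{p}$ components, and its two-point function $\Pi_\perp W$ is positive.

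Now take $h=h_{\rm FP}+h_{\rm G}$. The operator $\{s,h\}$ is the sum of (\ref{number}) and the gaugeon number, so its kernel is the Fock space of $A_\perp$. All states in this kernel are closed, because $sA_\perp=0$. No nonzero one is exact, because exact states have zero norm. We conclude that
\begin{equation}
\mathcal H_{\rm phys}=\ker Q_{\rm B}\big/\,{\rm Im}\,Q_{\rm B}\;\cong\;{\rm Fock}(A_\perp).
\end{equation}
\emph{The physical space is positive definite and describes $\binom{D-2}{p}$ polarizations of mass $m$.} The field $A_\perp$ depends only on $dA$, so the $q$-number gauge transformations leave it unchanged. This completes result (iii). In four dimensions the count agrees with the classical analyses for $p=1$ \cite{cll} and $p=2$ \cite{mo}.

\section{Gaugeon formalism of other free gauge theories}\label{s7}

The identity (\ref{key}) has a general counterpart. Consider a gauge-fixed free theory in flat space, with finitely many fields $\Phi$ and action $S_{\rm ref}=-\frac12(\Phi,\mathbb K\Phi)$. We make three assumptions.
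\begin{enumerate}
\item[(a)] The action is invariant under a linear, off-shell nilpotent $s$. Both $s$ and $\mathbb K$ are differential operators with constant coefficients, and $\mathbb K$ is invertible at generic momentum.
\item[(b)] The Grassmann parity of each field is that of its ghost number.
\item[(c)] The fields include pairs $\chi$ and $\pi=s\chi$. The tensor types which occur at ghost numbers $g$ and $-g$ are the same, both in $\Phi$ and in $\pi$.
\end{enumerate}
Examples are linearized gravity and the Fronsdal fields \cite{fro} in de Donder gauge for $D\geq4$. The stage of reducibility is not restricted. The pairings and parameters are defined as before, with $J$ the labels of $\pi$ and $J_-$ those of $\chi$.

Choose a nonzero real scalar operator $\Delta$, even in the derivatives, such that $R=\Delta\mathbb K^{-1}$ is a differential operator. The choice $\Delta=\det\mathbb K(\partial)\det\mathbb K(-\partial)$ always works, and $\Delta=-\Box$ suffices in a Feynman gauge. For $y$ of type $J$ and $z=sy$, define the multiplet $\mathcal Y(y)$ by
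\begin{equation}
(\Phi,\mathcal Y(y))=s(\chi|y)=(\pi,y)+(\chi,z).
\end{equation}

The functional $S_{\rm ref}+(\Phi,\Delta\mathcal Y)$ is invariant under $s$, and $s$ acts on $y$ and $z$ independently of $\Phi$. The BRST transformation therefore carries stationary points in $\Phi$ to stationary points. At generic momentum the only stationary point is $\Phi=R\mathcal Y$, so $R\mathcal Y$ transforms under $s$ as $\Phi$ does. This is a polynomial identity and thus holds at all momenta. In particular, if $\zeta(y)$ denotes the $\chi$ components of $R\mathcal Y(y)$, then its $\pi$ components are $s\zeta(y)$. It follows that
\begin{equation}
S_{\rm ref}[\Phi+R\mathcal Y]-S_{\rm ref}[\Phi]=-(\Phi+\tfrac12R\mathcal Y,\Delta\mathcal Y)=-s(\chi+\tfrac12\zeta\,|\,\Delta y).
\end{equation}

We take $S_{\rm G}$ from (\ref{sg}) and define $T_a$ by $Y'=Y$, $K'=K$ and
\begin{equation}
\Phi'=\Phi-R\mathcal Y(aY),\qquad K_*'=K_*+a_-\big(\chi-\tfrac12\zeta(aY)\big),\qquad Y_*'=sK_*'.
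\end{equation}
This map is triangular and commutes with $s$. It preserves $S_{\rm ref}+S_{\rm G}$ by the same cancellation as in (\ref{inv}). The local action
\begin{equation}
S(a)=S_{\rm ref}+S_{\rm G}+\tfrac12(Y_*',\pi')
\end{equation}
therefore obeys (\ref{form}) under the local transformation $T_{a+\tau}^{-1}T_a$. Finally, $s\zeta(aY)$ depends only on $K$, so $Y$ and $K_*$ again occur only in $S_{\rm G}$. Integrating out the gaugeon sector leaves $S_{\rm ref}+\frac12(\pi,a\pi)$. \emph{Every theory satisfying (a)--(c) thus has a Type II gaugeon formalism which shifts the whole quadratic form in its Nakanishi-Lautrup fields.}

\section{Concluding remarks}\label{s8}

We have given a BRST symmetric gaugeon formalism for the Abelian $p$-form of any rank, in VSR and in the Lorentz invariant theory. Its $q$-number gauge transformations shift the gauge parameters at every level of the ghost tower. Already for the 2-form this goes beyond Refs. \cite{aem,usg}, where different values of $\alpha_2$ remain unconnected. For the free theory we constructed the operator solution, recovered each standard Fock space from a single state space, and proved that the physical space is positive definite.

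The scope of the results is as follows. Form invariance is an exact algebraic identity, with or without the interactions of Sec. \ref{s5}. With interactions, the equality of Green functions is a statement about the perturbative functional integral. The results on Fock spaces are proved for the free $p$-form only, and are not claimed for all the theories of Sec. \ref{s7}. Our construction relies on the linearity of the BRST transformation, and its extension to non-Abelian tensor fields remains open.

\end{document}
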